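# The Turaev cobracket misses a positive proportion of the Enomoto–Satoh obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Enomoto–Satoh trace $c_k$ and the graded unframed Turaev cobracket $\delta_k$ both obstruct surjectivity of the Johnson homomorphism. Enomoto, Kuno and Satoh proved that $\operatorname{Ker}c_k\subset\operatorname{Ker}\delta_k$ and found a few irreducible components of the quotient. We determine the asymptotic size of this quotient. Its dimension is asymptotic to $\rho\cdot\dim\operatorname{Im}c_k$ as $k\to\infty$, uniformly in the genus $g\ge k+1$, for a constant $1/30<\rho\le 1/e$. We also prove a conjecture of H. Enomoto and N. Enomoto on its hook components, with exact multiplicities.

## 1. Introduction

We work over $\mathbb Q$. Let $H=H_1(\Sigma_{g,1};\mathbb Q)$, with intersection form $\langle\ ,\ \rangle$ and symplectic basis $p_1,q_1,\dots,p_g,q_g$.

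For a vector space $V$, let $T(V)$ be the tensor algebra, $L(V)\subset T(V)$ the free Lie algebra, and $C(V)=T(V)/[T(V),T(V)]$ the space of cyclic words. Subscripts denote degrees, and $|w|$ is the class of $w$ in $C(V)$. The $k$th Johnson homomorphism $\tau_k$ takes values in
$$\mathfrak h(k)=\operatorname{Ker}\big(H\otimes L_{k+1}(H)\to L_{k+2}(H)\big).$$
The Enomoto–Satoh trace [ES] and the Kawazumi–Kuno obstruction [KK] are the restrictions to $\mathfrak h(k)$ of
$$c_k(a_0\otimes a_1\cdots a_{k+1})=\langle a_0,a_1\rangle\,|a_2\cdots a_{k+1}|,$$
$$\delta_k(a_0\otimes a_1\cdots a_{k+1})=\sum_{j=2}^{k}\langle a_0,a_j\rangle\,|a_1\cdots a_{j-1}|\otimes|a_{j+1}\cdots a_{k+1}|.$$
On $\mathfrak h(k)$, the graded Turaev cobracket $\delta_k^{\rm alg}$ equals $(k+2)\delta_k$ [EKS, §3.4]. Both maps vanish on $\operatorname{Im}\tau_k$ for $k\ge2$. We study the *gap*
$$G_{g,k}=\operatorname{Ker}\delta_k/\operatorname{Ker}c_k .$$
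We write $[\lambda]$ for the irreducible $\mathrm{Sp}(H)$-module of highest weight $\lambda$.

### Previous results

* Enomoto, Kuno and Satoh [EKS] proved $\operatorname{Ker}c_k\subset\operatorname{Ker}\delta_k$ for $2g\ge k+2$. For $g\ge k+1$ they showed that $G_{g,k}$ contains $[1^k]$ if $5\le k\equiv1\pmod 4$, and $[3,1^5]$ if $k=8$.
* As reported in [EKS], H. Enomoto and N. Enomoto found $[4,1^5]$ in degree $9$ by computer. They conjectured that the gap contains $[3,1^{k-3}]$ for $5\le k\equiv0\pmod4$, and $[4,1^{k-4}]$ for $9\le k\equiv1\pmod4$.
* Alekseev, Kawazumi, Kuno and Naef [AKKN] proved the inclusion in every genus. They also showed that the *framed* cobracket is equivalent to $c_k$. The present paper concerns the original, unframed cobracket.
* Conant [C1, C2] showed that, stably, $c_k$ detects all components $[\lambda]$ of $\operatorname{Coker}\tau_k$ with $|\lambda|=k$, and he determined them. Naef and Willwacher [NW] give a formula for the whole of $\operatorname{Coker}\tau_k$ when $g\ge3k$. These results do not say which components $\delta_k$ detects.

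To my knowledge, the components above were the only ones known in the gap. The infinite family $[1^k]$ accounts for a proportion $O(1/(k-1)!)$ of $\operatorname{Im}c_k$.

### New results

Put $\eta=1-\dfrac{1+\log\log2}{\log 2}=0.08607\ldots$

**Theorem A.** *There is a constant $\rho$ with $1/30<\rho\le1/e$ for which the following hold.*

1. *As $k\to\infty$, uniformly for $g\ge k+1$,*
$$\dim\operatorname{Im}c_k\sim\frac{(2g)^k}{2k},\qquad \dim G_{g,k}\sim\rho\,\frac{(2g)^k}{2k}.$$
2. *For each $k\ge3$ the following limit exists, and*
$$\lim_{g\to\infty}\frac{\dim G_{g,k}}{\dim\operatorname{Coker}\tau_k}=\rho+O\Big(\Big(\frac{\log k}{k}\Big)^{\eta}\Big).$$

So in large degree and stable genus, the cobracket misses more than $3\%$ of the Enomoto–Satoh obstruction and detects more than $63\%$ of it.

**Theorem B.** *Let $\lambda$ be a partition of $k$ with fewer than $g$ rows. The multiplicity $m(\lambda)$ of $[\lambda]$ in $G_{g,k}$ does not depend on $g$. We have $m(2,1^{k-2})=0$, and*
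$$\sum_k m(3,1^{k-3})\,q^k=\frac{q^7+q^8}{(1-q^4)^2},\qquad 
\sum_k m(4,1^{k-4})\,q^k=\frac{q^8}{(1-q)(1-q^3)(1-q^4)}.$$
*Moreover, for $g\ge6$ and any $k\ge 1$, we have $\operatorname{Ker}c_k=\operatorname{Ker}\delta_k$ if and only if $k\in\{2,3,4\}$.*

Thus $[3,1^{k-3}]$ has multiplicity $\lfloor (k-3)/4\rfloor$ if $k\equiv0,3\pmod 4$, and does not occur otherwise. The module $[4,1^{k-4}]$ occurs for every $k\ge8$. This proves the Enomoto–Enomoto conjecture.

We obtain $\rho$ as a decreasing limit and do not have a closed form for it.

Section 2 reduces the problem to primitive cyclic words, using known ideas. Section 3 is the heart of the paper: it shows that these have positive density in the multilinear setting. Sections 4 and 5 pass to all $g\ge k+1$ and prove Theorem A. Section 6 proves Theorem B. Implied constants are absolute unless indicated.

## 2. Reduction to primitive cyclic words

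Give $T(V)$ the coproduct $\Delta$ for which $V$ is primitive. Its antipode is $\iota(v_1\cdots v_n)=(-1)^nv_n\cdots v_1$. Both descend to $C(V)$. Superscripts $\pm$ denote the eigenspaces of $\iota$. Let
$$P_k(V)=\{u\in C_k(V):\Delta u=u\otimes1+1\otimes u\}.$$
A homogeneous polynomial functor of degree $n$ has the form $F_n(V)=F(n)\otimes_{\mathfrak S_n}V^{\otimes n}$, where $F(n)$ is its multilinear part. This defines $T(n)$, $L(n)$, $C(n)$ and $P(n)$.

Write $[b,u_1,\dots,u_m]=[\cdots[[b,u_1],u_2],\dots,u_m]$. We use the standard description of $\mathfrak h(k)$ by trees; see [C1, §2]. Let $\Gamma$ be a planar trivalent tree with $k+2$ leaves labelled by vectors of $H$. Rooting $\Gamma$ at a leaf $v$ gives a Lie monomial $\Gamma_v$. The elements $\widehat\Gamma=\sum_v\mathrm{label}(v)\otimes\Gamma_v$ span $\mathfrak h(k)$.

Let $v,v'$ be distinct leaves, with labels $a,b$. Reading the branches along the path between them gives Lie elements $u_i$ with
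$$\Gamma_v=[b,u_1,\dots,u_m],\qquad \Gamma_{v'}=(-1)^m[a,u_m,\dots,u_1].\tag{1}$$
So $c_k(\widehat\Gamma)$ is a sum over unordered pairs of leaves, in which $\{v,v'\}$ contributes
$$\langle a,b\rangle\,(1-\iota)\,|u_1\cdots u_m|.\tag{2}$$
This formula is from [C1, §4]. The factorization of $\delta_k$ through $c_k$ used next is the mechanism behind the inclusion in [AKKN] and [EKS].

**Proposition 2.1.**

1. *We have $\operatorname{Im}c_k\subset C_k^-(H)$, and $c_k$ induces an isomorphism $G_{g,k}\cong\operatorname{Im}c_k\cap P_k^-(H)$.*
2. *If $W\subset H$ is isotropic and $\dim W<g$, then $C_k^-(W)\subset\operatorname{Im}c_k$.*
3. *If $\lambda\vdash k$ has fewer than $g$ rows, the multiplicity of $[\lambda]$ in $G_{g,k}$ equals that of the Specht module $S^\lambda$ in $P^-(k)$.*

*Proof.* (1) The inclusion follows from formula (2). For a word $w=w_1\cdots w_k$ with $\Delta w=\sum w'\otimes w''$, induction gives
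$$[b,w_1,\dots,w_k]=\sum\iota(w')\,b\,w''.$$
A Lie monomial with a distinguished occurrence of a letter $b$ is a linear combination of such brackets beginning with that occurrence. For each bracket, contracting $a_0$ with $b$ contributes $\langle a_0,b\rangle|w|$ to $c_k$. It contributes $\langle a_0,b\rangle(\iota\otimes1)\bar\Delta|w|$ to $\delta_k$, where $\bar\Delta u=\Delta u-u\otimes1-1\otimes u$. Summing over occurrences gives
$$\delta_k=(\iota\otimes1)\circ\bar\Delta\circ c_k .$$
Hence $\operatorname{Ker}\delta_k=c_k^{-1}(P_k(H))$.

(2) Choose $a,b\in W^\perp$ with $\langle a,b\rangle=1$. For $w_i\in W$, take the tree that reads $[b,w_1,\dots,w_k]$ from a root labelled $a$. By formula (2), its trace is $(1-\iota)|w_1\cdots w_k|$.

(3) Let $\lambda$ have $l<g$ rows. Since $|\lambda|=k$, every vector of weight $\lambda$ in $C_k(H)$ involves only $p_1,\dots,p_l$. By parts 1 and 2, the submodule $G_{g,k}$ of $P_k^-(H)$ contains the whole $\lambda$-weight space. So the two modules contain $[\lambda]$ equally often. Finally, for $\mu\vdash k$, the Schur module $\mathbb S_\mu H$ contains $[\lambda]$ once if $\mu=\lambda$, and not at all otherwise. ∎

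## 3. The density of primitive cyclic words

**Theorem 3.1.** *There is a constant $1/30<\rho\le1/e$ such that*
$$\frac{\dim P^-(k)}{(k-1)!}=\frac\rho2+O\big((\log k/k)^\eta\big).$$

We impose the conditions for primitivity one degree at a time. The conditions of degree at most $s$ leave a density at least of order $(\log s)^{-1/2}$. All remaining conditions together remove a density $O(s^{-\eta})$. Comparing the two rates gives $\rho>0$.

### 3.1. The dual algebra

We regard multilinear parts as functors of a finite set $S$ of letters, with tensor product
$$(F\otimes F')(S)=\bigoplus_{S=S'\sqcup S''}F(S')\otimes F'(S'').$$
Algebras and ideals in this section are taken in this tensor category. The duals
$$A=C^*\subset R=T^*$$
are commutative algebras under the shuffle product. The algebra $A$ is the multilinear version of the algebra of conjugation invariants in [DPR], where its generators are counted in low degrees.

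Symmetrization $\operatorname{Sym}(L)\to T$ is an isomorphism of coalgebras, by the Poincaré–Birkhoff–Witt theorem. Hence $R\cong\operatorname{Sym}(L^*)$ as algebras. Explicitly,
$$R(S)=\bigoplus_{\pi}\ \bigotimes_{B\in\pi}L(B)^*,\tag{3}$$
where $\pi$ runs over set partitions of $S$, and multiplication takes unions of partitions. Since $\dim L(B)=(|B|-1)!$, the dimension of the summand $\pi$ is the number of permutations of $S$ whose orbits are the blocks of $\pi$.

Call the number of blocks the *weight*. The antipode acts by $(-1)^m$ in weight $m$. The subalgebra $A$ is graded by weight, because $[T(V),T(V)]=[V,T(V)]$ and symmetrization commutes with the adjoint action. For a weight-graded $F$, put
$$F(x,t)=\sum_{n,m}\dim F^{(m)}(n)\,t^m\frac{x^n}{n!}.$$
Then $R(x,t)=(1-x)^{-t}$.

On the letters $v_1,\dots,v_{n+1}$, we have an $\mathfrak S_n$-isomorphism
$$T(n)\to C(n+1),\qquad u\mapsto|v_{n+1}u|.\tag{4}$$
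It raises weight by one, since $|v\cdot\operatorname{sym}(l_1,\dots,l_m)|=|\operatorname{sym}(v,l_1,\dots,l_m)|$ for Lie elements $l_i$. Consequently
$$A(x,t)=1+t\int_0^x(1-y)^{-t}\,dy,\qquad A(1,t)=1+t+t^2+\cdots.\tag{5}$$

For $1\le s\le\infty$, let $I_s\subset R$ be the ideal generated by the $A(S)$ with $1\le|S|\le s$. Put
$$Q_s=R/I_s,\qquad\rho_s(n)=\frac{\dim Q_s(n)}{n!},\qquad \rho_s^+(n)=\frac{\dim Q_s^+(n)}{n!}.$$

**Lemma 3.2.** *The restriction of $P^-(n+1)$ to $\mathfrak S_n$ is dual to $Q_\infty^+(n)$.*

*Proof.* By cocommutativity, $|v_{n+1}u|$ is primitive if and only if the component of its coproduct in $C(S)\otimes C([n+1]\setminus S)$ vanishes for every nonempty $S\subset[n]$. Under (4), this is the component of $(|\cdot|\otimes1)\Delta u$ in $C(S)\otimes T([n]\setminus S)$. It vanishes exactly when $u$ annihilates $A(S)R([n]\setminus S)$. So (4) identifies $I_\infty(n)^\perp$ with $P(n+1)$. It also reverses the parity of the weight. ∎

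### 3.2. Conditions of bounded degree

Put
$$\ell_s(x)=\sum_{i=1}^s\frac{x^i}{i},\qquad h_s=\ell_s(1),$$
so that $\log(s+1)\le h_s\le1+\log s$.

Separating blocks by size gives $R=R_{\le s}\otimes R_{>s}$, with $R_{\le s}(x,t)=e^{t\ell_s(x)}$. The generators of $I_s$ lie in $R_{\le s}$. Let $B_s$ be the quotient of $R_{\le s}$ by the ideal they generate. Then
$$Q_s=B_s\otimes R_{>s},\qquad Q_s(x,t)=B_s(x,t)\,e^{-t\ell_s(x)}(1-x)^{-t}.\tag{6}$$
The coefficients of $B_s(x,t)$ are at most those of $e^{t\ell_s(x)}$, so we may define
$$\rho_s=e^{-h_s}B_s(1,1).$$

**Lemma 3.3.** *Both $\rho_s(n)-\rho_s$ and $\rho_s^+(n)-\rho_s/2$ are $O(s^2e^{-n/s})$.*

*Proof.* Let $f_\pm(x)=B_s(x,\pm1)e^{\mp\ell_s(x)}$. Their coefficients are bounded in absolute value by those of $e^{2\ell_s(x)}$. By convexity, $e^{i/s}\le1+(e-1)i/s$ for $i\le s$, so $\ell_s(e^{1/s})\le\log s+e$. Hence
$$\sum_{j\ge n-1}\big|[x^j]f_\pm\big|\le e^{-(n-1)/s}\,e^{2e}s^2 .$$
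By (6),
$$\rho_s(n)=\sum_{j\le n}[x^j]f_+,\qquad 2\rho_s^+(n)-\rho_s(n)=[x^n]\,(1-x)f_-(x).$$
Since $f_+(1)=\rho_s$, the lemma follows. ∎

**Lemma 3.4.** *For every integer $w\ge0$, we have $\rho_s\ge e^{-h_s}h_s^{\,w}/w!$.*

*Proof.* Lift $B_s$ to a weight-graded complement of the defining ideal in $R_{\le s}$. By induction on degree, every element of $R_{\le s}$ is a sum of products of an element of $A$ with an element of this complement. Therefore
$$e^{t\ell_s(x)}\le A(x,t)B_s(x,t)$$
coefficientwise. Set $x=1$ and take the coefficient of $t^w$. By (5),
$$\frac{h_s^{\,w}}{w!}\le\sum_{m\le w}[t^m]B_s(1,t)\le B_s(1,1).\qquad∎$$

### 3.3. Conditions of large degree

Simply counting the products $A(S)R([n]\setminus S)$ with $|S|=j$ bounds their density by $1/j$, which is not summable. We do better by splitting according to the number of small blocks. This device comes from Erdős's work on the multiplication table problem. Its analogue for permutations, with the same exponent $\eta$, appears in [EFG].

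**Lemma 3.5.** *For all $n$ and all $s\ge1$, we have $0\le\rho_s(n)-\rho_\infty(n)\le87\,s^{-\eta}$.*

*Proof.* Let
$$J=\sum_{S\subset[n],\ s<|S|\le2s}A(S)\,R([n]\setminus S),$$
so that $I_{2s}(n)=I_s(n)+J$. It suffices to prove
$$\dim J/n!\le5s^{-\eta}.\tag{7}$$
Indeed, we can then sum over $s,2s,4s,\dots$ and use $5/(1-2^{-\eta})<87$.

Grade (3) by the number $\nu$ of blocks of size at most $2s$. This is an algebra grading. On $A(S)$ with $|S|\le2s$ it agrees with the weight. Hence $J$ is $\nu$-graded.

Let $b_m(z)=\frac1{m!}\sum_i\dim R(m)_{\nu=i}\,z^i$. Put $z_i=z$ for $i\le2s$ and $z_i=1$ for $i>2s$. Then
$$\sum_mb_m(z)x^m=\exp\Big(\sum_{i\ge1}z_i\frac{x^i}{i}\Big)=\frac{e^{(z-1)\ell_{2s}(x)}}{1-x}.$$
For $z\ge1$, the last expression gives
$$b_m(z)\le e^{(z-1)h_{2s}}\le(2es)^{z-1}.\tag{8}$$
For $0<z<1$ and $m\geq 1$, differentiating the middle expression gives
$$mb_m=\sum_{i=1}^mz_ib_{m-i}\le\sum_{i<m}b_i\le\exp\Big(\sum_{i\le m}\frac{z_i}{i}\Big)=e^{h_m-(1-z)h_{\min(m,2s)}}.$$
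Thus, for $0<z<1$ and all $m\ge0$,
$$b_m(z)\le e\,(1+\min(m,2s))^{z-1}.\tag{9}$$
For $0<z<1$ and $j\ge1$, formula (5) also gives
$$[x^j]A(x,z)=\frac zj\prod_{i=1}^{j-1}\Big(1-\frac{1-z}{i}\Big)\le z\,j^{z-2}.\tag{10}$$

Now put
$$u=\frac1{\log2}>1,\qquad z=\frac u2<1,\qquad K=u\log s.$$
Note that $\eta=u\log u-u+1$ and $2^K=s$.

Bound the part of $J$ with $\nu>K$ by the corresponding part of $R(n)$. By (8),
$$\frac{\dim J_{\nu>K}}{n!}\le u^{-K}b_n(u)\le(2e)^{u-1}s^{-\eta}.$$

Bound the part with $\nu\le K$ by the corresponding part of $\bigoplus_SA(S)\otimes R([n]\setminus S)$. By (9) and (10),
$$\begin{aligned}
\frac{\dim J_{\nu\le K}}{n!}&\le z^{-K}\sum_{s<j\le\min(2s,n)}\big([x^j]A(x,z)\big)\,b_{n-j}(z)\\
&\le z^{-K}\cdot z s^{z-2}\cdot e\sum_{i=1}^s i^{z-1}\\
&\le e\,z^{-K}s^{2z-2}=e\,s^{-\eta}.
\end{aligned}$$
The second line uses that $n-j$ takes at most $s$ distinct nonnegative values and that the bound (9) is nonincreasing in $m$.

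Since $(2e)^{u-1}+e<5$, this proves (7). ∎

*Proof of Theorem 3.1.* By Lemma 3.3, $\rho_s=\lim_n\rho_s(n)$. So $\rho_s$ is nonincreasing in $s$. Define
$$\rho=\lim_{s\to\infty}\rho_s.$$
For $s'>s$, Lemma 3.5 gives $\rho_s(n)-\rho_{s'}(n)\le87s^{-\eta}$. Letting $n$ and then $s'$ tend to infinity gives
$$0\le\rho_s-\rho\le87s^{-\eta}.\tag{11}$$
Since $B_1=\mathbb Q$, we have $\rho\le\rho_1=1/e$.

For the lower bound, take the least $s$ with $h_s\ge130$. Then $\log s\ge129$ and $h_s<130+1/s$. Lemma 3.4 with $w=130$, together with Stirling's bound, gives
$$\rho_s\ge\frac{e^{-1/s-1/1560}}{\sqrt{260\pi}}>0.0349 .$$
On the other hand, $87s^{-\eta}\le87e^{-129\cdot0.086}<0.0014$. So $\rho>0.0335>1/30$.

Finally, Lemmas 3.3 and 3.5 and (11) give
$$\rho_\infty^+(n)=\rho/2+O(s^{-\eta}+s^2e^{-n/s}).$$
For large $n$, take $s=\lfloor n/(3\log n)\rfloor$, and apply Lemma 3.2 with $n=k-1$. ∎

## 4. Primitive cyclic words in $d$ letters

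For an $\mathfrak S_n$-module $X$ with character $\chi$, put
$$\dim_dX=\dim\big(X\otimes_{\mathfrak S_n}(\mathbb Q^d)^{\otimes n}\big)=\frac{d^n}{n!}\sum_{\sigma}\chi(\sigma)\,d^{-|\sigma|},$$
where $|\sigma|$ is $n$ minus the number of cycles of $\sigma$. Recall that $\mathfrak S_n$-modules are self-dual.

**Lemma 4.1.** *Suppose $X$ embeds in the regular representation and $d\ge n\geq1$. Let $X'$ be its restriction to $\mathfrak S_{n-1}$. Then both*
$$\frac{\dim_dX}{d^n}\qquad\text{and}\qquad\frac{n\dim_dX}{d^n}-\frac{\dim_dX'}{d^{n-1}}$$
*are $O\big(\sqrt{\dim X/n!}\big)$.*

*Proof.* The multiplicity of each irreducible in $X$ is at most its dimension. Hence $\sum_\sigma\chi(\sigma)^2\le n!\dim X$.

The number of $\sigma$ with $|\sigma|=j$ is the $j$th elementary symmetric function of $1,\dots,n-1$, which is at most $(n^2/2)^j/j!$. So $\sum_\sigma(1+|\sigma|)^2d^{-2|\sigma|}=O(1)$. By Cauchy–Schwarz,
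$$\frac1{n!}\sum_\sigma(1+|\sigma|)\,|\chi(\sigma)|\,d^{-|\sigma|}=O\big(\sqrt{\dim X/n!}\big).$$
This bounds the first quantity. By conjugation invariance, the second equals
$$\frac1{n!}\sum_\sigma\big(n-\operatorname{fix}\sigma\big)\chi(\sigma)\,d^{-|\sigma|},$$
and $n-\operatorname{fix}\sigma\le2|\sigma|$. ∎

**Proposition 4.2.** *As $k\to\infty$, uniformly for $d\ge k$, we have $\dim P_k^-(\mathbb Q^d)\sim\rho\,d^k/(2k)$.*

*Proof.* Put $n=k-1$. Apply Lemma 4.1 to $P^-(k)$, which has dimension at most $(k-1)!$, and to $(I_\infty/I_s)^+(n)$. With Lemmas 3.2 and 3.5, this gives
$$\frac{k\dim_dP^-(k)}{d^k}=\frac{\dim_dQ_s^+(n)}{d^n}+O\big(k^{-1/2}+s^{-\eta/2}\big).$$
It therefore suffices to show that, for fixed $s$, the first term on the right tends to $\rho_s/2$ as $n,d\to\infty$.

For a weight-graded $F$, write $F^{[d]}(x,t)=\sum\dim_dF^{(m)}(j)\,t^m(x/d)^j$. As $d\to\infty$, this tends coefficientwise to $F(x,t)$. Let $l_i=\dim L_i(\mathbb Q^d)$, so that $l_i\le d^i/i$ and $l_i/d^i\to1/i$. By (6),
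$$Q_s^{[d]}=f_d\cdot R^{[d]},\qquad f_d(x,t)=B_s^{[d]}(x,t)\prod_{i\le s}\big(1-t(x/d)^i\big)^{l_i}.$$
Witt's identity $\prod_i(1-y^i)^{l_i}=1-dy$ gives
$$R^{[d]}(x,1)=\frac1{1-x},\qquad R^{[d]}(x,-1)=\frac{1-x}{1-x^2/d}.$$

The coefficients of $f_d(x,\pm1)$ are bounded in absolute value by those of $\prod_{i\le s}(1-(x/d)^i)^{-2l_i}$. For $d\ge8$, the value of this product at $x=2$ is at most $e^{4\ell_s(2)}$. Thus $[x^j]f_d(x,\pm1)=O_s(2^{-j})$, uniformly in $d\geq 8$.

Also, $f_d(x,1)$ tends coefficientwise to $B_s(x,1)e^{-\ell_s(x)}$. Dominated convergence now gives $[x^n]Q_s^{[d]}(x,1)\to\rho_s$ as $n,d\to\infty$. The same bound gives $[x^n]Q_s^{[d]}(x,-1)=O_s(2^{-n})$. The average of these two coefficients is $\dim_dQ_s^+(n)/d^n$. ∎

## 5. The trace is almost surjective

When $g$ is comparable to $k$, the components $[\lambda]$ with $|\lambda|<k$ cannot be neglected. So we need more than Proposition 2.1(2).

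**Proposition 5.1.** *Let $k\ge3$, $g\ge k+1$ and $d=2g$. Then*
$$\dim\big(C_k^-(H)/\operatorname{Im}c_k\big)=O\big(d^k\log k/k^2\big).$$

*Proof.* Let $M=\{u\in C_k(H):(1-\iota)u\in\operatorname{Im}c_k\}$. This is an $\mathrm{Sp}(H)$-submodule, and we must bound $\dim C_k(H)/M$.

**Step 1: filtration by contractions.** Fix $0\le r\le k/2$, and put $n=k-2r$ and $W=\operatorname{span}(p_1,\dots,p_n)$.

Let $H^{\langle n\rangle}\subset H^{\otimes n}$ be the common kernel of all pairwise contractions. By Weyl's construction [FH, §17.3], it is generated as an $\mathrm{Sp}(H)$-module by $W^{\otimes n}$. For a homogeneous polynomial functor $F$ of degree $n$, put
$$F\langle H\rangle=F(n)\otimes_{\mathfrak S_n}H^{\langle n\rangle}\subset F(H).$$
This construction is exact in $F$, and $F\langle H\rangle$ is generated by $F(W)$.

Let $Z_r(Y)$ be the span of the cyclic words containing each of $2r$ new symbols $X_1,X_1',\dots,X_r,X_r'$ exactly once, together with $n$ letters from the vector space $Y$. In particular $Z_0=C_k$.

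Define $\gamma:Z_r(H)\to Z_{r+1}(H)$ by summing over ordered pairs of distinct positions carrying letters $a,b\in H$. The corresponding term replaces $a,b$ by $X_{r+1},X_{r+1}'$ and has coefficient $\langle a,b\rangle$. If $n<2$, then $\gamma=0$.

The kernel of $\gamma$ is $Z_r\langle H\rangle$. For $r\ge1$, cutting at $X_1$ shows that $Z_r(H)$ is a direct sum of copies of $H^{\otimes n}$, and $\gamma$ records every contraction of every copy in a separate summand. For $r=0$, represent a class by a cyclically invariant tensor. Then $\gamma$ records the contractions involving its first position, and these determine all the others.

Let $F_r=\operatorname{Ker}\gamma^{r+1}\subset C_k(H)$ and $F_{-1}=0$. This is an exhaustive filtration. Let $\operatorname{alt}=\sum\operatorname{sgn}(\sigma)\sigma$, where $\sigma$ runs over the permutations of the $2r$ symbols that preserve their partition into pairs $\{X_i,X_i'\}$. Since the form is skew, $\gamma^r$ induces an embedding
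$$F_r/F_{r-1}\hookrightarrow\operatorname{alt}Z_r\langle H\rangle.\tag{12}$$

**Step 2: elements of $M$.** For $y\in Y$, let $D_{i,y}$ be the derivation
$$X_i\mapsto[X_i,y],\qquad X_i'\mapsto[X_i',y]$$
that kills all other letters. It is the algebraic form of the slide relation in [C1]. Let $E_r(Y)\subset Z_r(Y)$ be spanned by the elements
$$z=D_{1,y_1}\cdots D_{r,y_r}|w|,\tag{13}$$
where the word $w$ contains each symbol once and $n-r$ letters from $Y$. Thus $E_0=Z_0$, and $E_r=0$ if $n<r$.

Take such a $z$ with $Y=W$. Substitute $p_{n+i},q_{n+i}$ for $X_i,X_i'$ to obtain $\tilde z\in C_k(H)$. Then $\tilde z\in F_r$ and $\gamma^r\tilde z=\operatorname{alt}z$.

We claim that $\tilde z\in M$. Put $a=p_{n+r+1}$ and $b=q_{n+r+1}$, which exist because $g\ge k+1$. Start with the tree that reads $[b,w_1,\dots,w_{k-r}]$ from a root labelled $a$. Apply the $D_{i,y_i}$ to its leaves and make the same substitution. This gives a sum of $2^r$ trees, whose trace we compute by formula (2).

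The pair $\{a,b\}$ contributes $(1-\iota)\tilde z$ in total. The only other pairs that can contribute are the pairs $\{X_i,X_i'\}$. Fix $i$, and group the trees in twos according to the two terms of $D_{i,y_i}$. By (1), the two trees in a group, rooted at $X_i$, read
$$[X_i',y_i,u_1,\dots,u_m]\qquad\text{and}\qquad-[X_i',u_1,\dots,u_m,y_i].$$
Their contributions cancel, because $|y_iu_1\cdots u_m|=|u_1\cdots u_my_i|$. This proves the claim.

It follows that the image of $M\cap F_r$ under (12) contains $\operatorname{alt}E_r(W)$, and hence $\operatorname{alt}E_r\langle H\rangle$. Therefore
$$\dim C_k(H)/M\le\sum_{r\ge1}\dim (Z_r/E_r)\langle H\rangle\le\sum_{r\ge1}\dim Z_r(H)/E_r(H).\tag{14}$$

**Step 3: the terms with $r\ge2$.** Fix the cyclic order of the symbols. A cyclic word is then a $2r$-tuple of words, one in each interval between consecutive symbols. Order the intervals so that those whose two ends have the same index come last. Order the vectors of interval lengths lexicographically.

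The operator $D_{i,y}$ is a signed sum of four insertions of $y$, immediately before or after $X_i$ or $X_i'$. Since $r\ge2$, the first interval with an end of index $i$ has exactly one such end. So the leading part of $D_{i,y}$ is, up to sign, insertion at that end.

The leading part of (13) therefore inserts $y_1,\dots,y_r$ at $r$ distinct prescribed ends of intervals. This is injective as a linear function of $y_1\otimes\cdots\otimes y_r\otimes|w|$. Hence so is (13), and
$$\dim Z_r(H)=(2r-1)!\binom{k-1}{2r-1}d^n,\qquad\dim E_r(H)=(2r-1)!\binom{k-1-r}{2r-1}d^n.$$
The ratio $\dim E_r(H)/\dim Z_r(H)$ is the probability that a random $(2r-1)$-subset of a $(k-1)$-set avoids $r$ given points. So it is at least $1-r(2r-1)/(k-1)$. Moreover,
$$\dim Z_r(H)\le k^{2r-1}d^{k-2r}\le4^{-r}d^k/k.$$
The terms with $r\ge2$ in (14) therefore sum to $O(d^k/k^2)$.

**Step 4: the term $r=1$.** Identify $|X_1uX_1'v|$ with $u\otimes v$. Then
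$$D_{1,y}(u\otimes v)=[y,u]\otimes v+u\otimes[y,v].$$
Filtering by the length of the first factor gives
$$\dim Z_1(H)/E_1(H)\le\sum_{i=0}^{k-2}\dim C_i(H)\,d^{k-2-i}=O(d^{k-2}\log k).$$
Here we used $\dim C_i(H)\le\big(d^i+(i-1)d^{i/2}\big)/i\le2d^i/i$ for $i\ge1$. Since $d>k$, the proposition follows. ∎

*Proof of Theorem A.* (1) Put $d=2g$. Every nonidentity element of the dihedral group has at most $k/2+1$ cycles on the $k$ positions. Averaging over this group gives
$$\dim C_k^-(H)=\frac{d^k}{2k}+O(d^{k/2+1}).$$
Proposition 5.1 now gives the first asymptotic formula. By Propositions 2.1(1) and 5.1,
$$\dim G_{g,k}=\dim P_k^-(H)+O(d^k\log k/k^2).$$
Proposition 4.2 gives the second formula.

(2) Fix $k\ge 3$ and let $g$ be large. We use Conant's theorem [C2, Theorem 1.1]: all components $[\lambda]$ of $\operatorname{Coker}\tau_k$ have $|\lambda|\le k$, and those with $|\lambda|=k$ form a copy of $C_k^-\langle H\rangle$.

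All multiplicities are bounded independently of $g$, because this holds in $H^{\otimes(k+2)}$. Also $\dim[\lambda]\sim\dim S^\lambda\cdot d^{|\lambda|}/|\lambda|!$ as $g\to\infty$. By Proposition 2.1(3), the limit in question is
$$\frac{\dim P^-(k)}{\dim C^-(k)}=\frac{2\dim P^-(k)}{(k-1)!}.$$
Apply Theorem 3.1. ∎

## 6. Proof of Theorem B

By Proposition 2.1(3), $m(\lambda)$ is the multiplicity of $S^\lambda$ in $P^-(k)$. In particular it does not depend on $g$.

To isolate hooks, evaluate all functors on the super vector space $V$ with one even generator $x$ and one odd generator $\theta$. Use the bidegree $(a,b)=(\deg_x,\deg_\theta)$. By [BR], $\mathbb S_\lambda V=0$ unless $\lambda$ is a hook. For $\lambda=(a,1^b)$ it has dimension two, with one basis vector in each of the bidegrees $(a,b)$ and $(a-1,b+1)$. Thus, for $a\ge1$,
$$\dim P^-_{a,b}=m(a,1^b)+m(a+1,1^{b-1}),\tag{15}$$
where the last term is omitted if $b=0$. The same relation holds for $P$ and its multiplicities.

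### 6.1. The first two hooks

In $x$-degree $0$, the space $C(V)$ has basis $1$ and the $|\theta^{2j+1}|$, because $|\theta^{2j}|=0$ for $j\ge1$. The elements $|\theta^{2j+1}|$ are primitive by degree. In $x$-degree $1$, a basis is given by the $|x\theta^b|$.

If $k$ is odd, the hook $(1^k)$ occurs in $P(k)$ and uses up the one-dimensional space $C_{1,k-1}$. If $k$ is even, $\Delta|x\theta^{k-1}|$ contains the nonzero term $|x|\otimes|\theta^{k-1}|$, so $P_{1,k-1}=0$. In both cases $m(2,1^{k-2})=0$.

Since $\iota\theta^k=(-1)^{k(k+1)/2}\theta^k$, we also recover the result of [EKS] that $m(1^k)=1$ for $k\equiv1\pmod4$.

### 6.2. Indecomposables of $x$-degree two and three

Let $\mathcal A=\bigoplus_a\mathcal A_a$ be the graded dual of $C(V)$, graded by $x$-degree. It is a subalgebra of the free supercommutative algebra $\operatorname{Sym}(L(V)^*)$. Its space of indecomposables is dual to $P(V)$.

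Let $\xi,\vartheta\in\mathcal A$ be dual to $|x|,|\theta|$. Then $\iota\xi=-\xi$ and $\iota\vartheta=-\vartheta$. The element $\xi$ is not a zero divisor, since it is an even free generator of the larger algebra.

Multiplication by $\vartheta$ is, up to sign, the transpose of the odd derivation $\partial$ with $\partial\theta=1$ and $\partial x=0$. Let $h$ be the odd derivation with $hx=\theta x$ and $h\theta=0$. Then $\partial h+h\partial$ is multiplication by the $x$-degree. Consequently
$$\operatorname{Ker}(\vartheta:\mathcal A_a\to\mathcal A_a)=\vartheta\mathcal A_a\qquad(a\ge1).\tag{16}$$

**Lemma 6.1.** *For $a=2,3$, the decomposable elements of $\mathcal A_a$ are exactly $\vartheta\mathcal A_a+\xi\mathcal A_{a-1}$.*

*Proof.* Let $o_j\in\mathcal A_0$ be dual to $|\theta^{2j+1}|$, and let $e_b\in\mathcal A_1$ be dual to $|x\theta^b|$. In a product of $x$-degree $2$ or $3$, one factor has $x$-degree at most $1$ and the other has positive $x$-degree. So it suffices to show that $o_jf$ and $e_bf$ lie in the ideal $(\vartheta,\xi)$ whenever $f$ has positive $x$-degree.

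By degree, $\vartheta o_j=0$. So (16) gives $o_jf=\vartheta f'$ for some $f'$.

Applying (16) to $\mathcal A_1$ shows that $\vartheta e_{2j}$ is a nonzero multiple of $e_{2j+1}$. This handles odd $b$.

The element $\xi o_j$ is also a nonzero multiple of $e_{2j+1}$. So $\vartheta e_{2j}=c\,\xi o_j$ for some scalar $c$, and $\vartheta(e_{2j}f-c\,\xi f')=0$. By (16), $e_{2j}f\in(\vartheta,\xi)$. ∎

For $t=\pm1$, put
$$\alpha_a(q,t)=\sum_b(\dim C^+_{a,b}+t\dim C^-_{a,b})\,q^b,$$
and define $\beta_a(q,t)$ in the same way from $P$.

For $a\ge1$, (16) gives $\mathcal A_a/\vartheta\mathcal A_a\cong\vartheta\mathcal A_a$. So this quotient has series $\alpha_a/(1+tq)$, and multiplication by $\xi$ is injective on it. Lemma 6.1 now gives
$$\beta_a=\frac{\alpha_a-t\,\alpha_{a-1}}{1+tq}\qquad(a=2,3).\tag{17}$$

### 6.3. The generating functions

For $a\ge1$, the part of $C(V)$ of $x$-degree $a$ is the space of cyclic coinvariants of $\mathbb Q[\theta]^{\otimes a}$. We compute $\alpha_a(q,1)$ by averaging graded traces over rotations, and $\alpha_a(q,-1)$ by averaging over reflections.

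A transposed pair of factors contributes $1/(1+q^2)$, and a $3$-cycle contributes $1/(1-q^3)$. Under a reflection, the letters $x$ contribute $(-1)^a$, and each fixed factor contributes
$$\varepsilon=\sum_{i\ge0}(-1)^{i(i+1)/2}q^i=\frac{1-q}{1+q^2}.$$
This gives the following values.

| | $t=1$ | $t=-1$ |
|---|---|---|
| $\alpha_1$ | $\frac1{1-q}$ | $-\varepsilon$ |
| $\alpha_2$ | $\frac12\big(\frac1{(1-q)^2}+\frac1{1+q^2}\big)$ | $\frac12\big(\varepsilon^2+\frac1{1+q^2}\big)$ |
| $\alpha_3$ | $\frac13\big(\frac1{(1-q)^3}+\frac2{1-q^3}\big)$ | $-\frac{\varepsilon}{1+q^2}$ |

Substituting in (17), we obtain
$$\beta_2(q,1)=\frac{q^3}{(1-q)(1-q^4)},\qquad\beta_2(q,-1)=\frac{q^3}{(1-q)(1+q^2)^2},$$
$$\beta_3(q,1)=\frac{q^2(1+q^3)}{(1-q)(1-q^3)(1-q^4)},\qquad\beta_3(q,-1)=\frac{q^2}{(1-q)(1+q^2)^2}.$$
Put $\beta_a^-=\frac12\big(\beta_a(q,1)-\beta_a(q,-1)\big)$. By (15) and $m(2,1^{k-2})=0$,
$$\sum_km(3,1^{k-3})q^k=q^2\beta_2^-=\frac{q^7+q^8}{(1-q^4)^2},$$
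$$\sum_km(4,1^{k-4})q^k=q^3\beta_3^--q^2\beta_2^-=\frac{q^8}{(1-q)(1-q^3)(1-q^4)}.$$

### 6.4. When the two kernels agree

The algebra $Q_\infty$ is a quotient of $Q_1=R_{>1}$, in which all blocks have size at least $2$. So its part of even weight vanishes in degrees $1,2,3$. By Lemma 3.2 and Proposition 2.1(1), $G_{g,k}=0$ for $k=2,3,4$.

For $k=1,5$ and $g\ge6$, the gap contains $[1^k]$ by §6.1.

Finally, let $k\ge6$ and $g\ge4$. Put $u=[p_1,p_2]$ and $v=\operatorname{ad}_{p_1}^{k-5}(p_3)$. These are Lie elements with $|u|=|v|=0$. Each term of $\bar\Delta|u^2v|$ has $|u|$ or $|v|$ as a tensor factor, so $|u^2v|$ is primitive. Also $\iota|u^2v|=-|u^2v|$.

This element is nonzero. Indeed, it equals $\pm|\operatorname{ad}_{p_1}^{k-5}(u^2)\,p_3|$, in which $|p_1^{k-4}p_2^2p_1p_3|$ has coefficient $\pm1$. By Proposition 2.1(2) it lies in $\operatorname{Im}c_k$. Hence $G_{g,k}\ne0$, which completes the proof of Theorem B. ∎

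## References

[AKKN] A. Alekseev, N. Kawazumi, Y. Kuno, F. Naef, *The Goldman–Turaev Lie bialgebra and the Kashiwara–Vergne problem in higher genera*, arXiv:1804.09566.

[BR] A. Berele, A. Regev, *Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras*, Adv. Math. 64 (1987).

[C1] J. Conant, *The Johnson cokernel and the Enomoto–Satoh invariant*, Algebr. Geom. Topol. 15 (2015), 801–821.

[C2] J. Conant, *Addendum to "The Johnson cokernel and the Enomoto–Satoh invariant": the ES-trace detects all top-level partitions*, arXiv:1610.05220.

[DPR] J. Diehl, R. Preiß, J. Reizenstein, *Conjugation, loop and closure invariants of the iterated-integrals signature*, arXiv:2412.19670.

[EFG] S. Eberhard, K. Ford, B. Green, *Permutations fixing a $k$-set*, Int. Math. Res. Not. (2016).

[EKS] N. Enomoto, Y. Kuno, T. Satoh, *A comparison of classes in the Johnson cokernels of the mapping class groups of surfaces*, arXiv preprint, May 2018.

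[ES] N. Enomoto, T. Satoh, *New series in the Johnson cokernels of the mapping class groups of surfaces*, arXiv:1012.2175.

[FH] W. Fulton, J. Harris, *Representation Theory: A First Course*, Springer, 1991.

[KK] N. Kawazumi, Y. Kuno, *Intersection of curves on surfaces and their applications to mapping class groups*, Ann. Inst. Fourier 65 (2015).

[NW] F. Naef, T. Willwacher, *The Johnson homomorphism, embedding calculus and graph complexes*, arXiv:2602.09915.
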